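# Heisenberg-scaling metrology of global and differential spin rotations from squeezed ion motion in a fixed sideband time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonant sideband pulse can pass the squeezing of a vibrational mode to the spins of an $N$-ion crystal, but the resulting spin squeezing levels off near $N^{-2/3}$. We prove that the same two operations, motional squeezing and red-sideband driving, reach the Heisenberg scaling $1/N$ when applied in a cascade. The total sideband time is no longer than one exchange pulse, the mean phonon number stays $O(N)$, and spins and motion end almost disentangled. The result covers the inhomogeneously coupled breathing mode, and hence differential rotations. The tradeoff between sideband time and phonon number is optimal up to a constant. A simpler sequence of $L$ ordinary exchange pulses gives squeezing $O(N^{-1+3^{-L}})$. All bounds are derived for the full quantum dynamics.

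*Introduction:* Entanglement can lower the phase variance of an $N$-atom interferometer from $1/N$ to the order of $1/N^2$. In trapped ions it is generated through shared motion, by fields that also cause decoherence, so the time for which spins and motion are coupled is a central resource.

Wineland and co-workers proposed squeezing the motion and transferring its fluctuations to the spins [1]. Lewis-Swan, Zuñiga Castro, Barberena and Rey [2] developed this idea for global rotations, using the center-of-mass (CM) mode, and for differential rotations, using the breathing (B) mode. Their transfer time is independent of $N$ at fixed collective coupling $g_0$. Their simulations give $N(\Delta\theta)^2\propto N^{-0.68}$ (CM) and $N^{-0.61}$ (B) for Ramsey readout, limited by spin-motion entanglement. Time-reversed readout improves these to $N^{-0.87}$ and $N^{-0.77}$.

Other resonant schemes squeeze quickly [3], and a recent one gives $N^{-1/3}$ within a vacuum Rabi oscillation [4]. For uniform coupling, adiabatic passage maps phonon number to spin excitation number [5], and global control can prepare any symmetric state [6]. Heisenberg scaling is available from two-axis twisting [7] induced by a parametrically driven mode [8]. That scheme operates far from resonance and takes a time much longer than $(\ln N)/g_0$.

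Here we obtain Heisenberg-scaling squeezing with both an $N$-independent sideband time and $O(N)$ phonons. To our knowledge this combination is new even for uniform coupling. Two known ideas enter. Squeezing in stages can overcome the curvature of the Bloch sphere, as found for feedback [9] and for optimized twisting sequences [10]. Boson squeezing can also amplify a coupling [11] and turn weak beam splitters into a complete swap [12]. Our contributions are the cascade and the control of its nonlinear errors for arbitrary mode profiles.

*Spin-boson model:* We use the model of Ref. [2], in units where $g_0=1$:

$$H=\sum_{j=1}^N g_j(a^\dagger\sigma_j^-+a\sigma_j^+)=\tfrac12(XV-YQ),\qquad \sum_jg_j^2=1. \tag{1}$$

Here the $g_j$ are real, $X=a+a^\dagger$, $Y=i(a^\dagger-a)$, $V=\sum_jg_j\sigma_j^x$ and $Q=\sum_jg_j\sigma_j^y$. An ordinary exchange pulse lasts $t_\pi=\pi/2$. The squeezing operation $S(s)$ acts as $S^\dagger XS=X/s$ and $S^\dagger YS=sY$. The initial state is $\Omega=|0\rangle|{\downarrow}\cdots{\downarrow}\rangle$.

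The mode profile enters through

$$M=1/\max_jg_j^2,\qquad \Gamma=\sum_j|g_j|\ge\sqrt M .$$

The CM mode has $M=N$. For the B mode of a harmonically trapped chain, Sec. S5 proves $M\ge N/300$.

Conjugated by the first Ramsey pulse, the signal is $e^{-i\theta G}$ with $G=\frac12\sum_j\mathrm{sgn}(g_j)\sigma_j^x$. This is a global rotation for the CM mode, and an opposite rotation of the two halves of the chain for the B mode. As in Ref. [2], the readout measures $Q$, so at $\theta=0$

$$(\Delta\theta)^2=\frac{\langle Q^2\rangle}{\big(\sum_j|g_j|\langle\sigma_j^z\rangle\big)^2}. \tag{2}$$

Conservation of excitation parity gives $\langle Q\rangle=0$. For the CM mode, $N(\Delta\theta)^2$ is the Wineland squeezing parameter.

*Limitations of a single exchange:* A rough estimate motivates the construction. Suppose the motion is squeezed to $\Delta X=1/\rho$, so that it holds about $\rho^2$ phonons. Spin saturation changes the exchange frequency by a relative amount of order $\rho^2/M$. That fraction of the previous spin noise $\Delta Q$ survives the pulse. For unsqueezed spins, it overtakes $1/\rho$ at $\rho^2\sim M^{2/3}$.

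The surviving noise is smaller if the spins are already squeezed. Starting from $\Delta Q=1/\rho_{l-1}$, an exchange can reach $1/\rho_l$ as long as $\rho_l^3\ll M\rho_{l-1}$. It also returns the previous, nearly pure spin state to the motion. The mode can therefore be squeezed again without recooling.

*Cascaded protocol:* Choose a target $\rho\ge1$ with $\epsilon=\rho/\sqrt M<1$, and a sideband time $0<T\le t_\pi$. Define a schedule backwards by

$$\epsilon_L=\epsilon,\qquad \epsilon_{l-1}=\max\big(\epsilon_l^{3/2},M^{-1/2}\big),\qquad \rho_l=\sqrt M\,\epsilon_l. \tag{3}$$

Here $L$ is the smallest positive even integer for which $\rho_0=1$, and we set $\rho_{-1}=1$.

Round $l=1,\dots,L$ applies $S(\rho_l/\rho_{l-2})$, followed by the shortened exchange

$$P_l(\lambda_l)P_l(1/\lambda_l)P_l(\lambda_l),\qquad P_l(s)=S(s)^\dagger e^{-iH\tau_l}S(s), \tag{4}$$

where

$$\lambda_l=2^{L-l+1}\pi/T,\qquad \tau_l=\arcsin\frac1{\lambda_l+\lambda_l^{-1}}.$$

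Early rounds involve few phonons, so they can be amplified strongly without raising the peak occupation. The durations are then bounded by a geometric series.

**Theorem 1.** *There are absolute constants $\epsilon_*,C>0$ with the following property. For every mode profile, every $1\le\rho\le\epsilon_*\sqrt M$ and every $0<T\le t_\pi$, the cascade has $L=O(\ln\ln M)$ rounds and gives*

$$(\Delta\theta)^2=\frac{1+O(\epsilon)}{\rho^2\Gamma^2}, \tag{5}$$

*with an absolute error constant. The total sideband time is below $T$, and $\langle a^\dagger a\rangle\le C\rho^2/T^2$ throughout. The final spin state $\varrho_s$ has Rényi entropy $-\ln\mathrm{Tr}\,\varrho_s^2\le C\epsilon$.*

The ideal transfer law therefore holds up to $\rho^2\propto M$. Taking $\rho=\epsilon_*\sqrt M$ and $T=t_\pi$ gives

$$N(\Delta\theta)^2=O(1/N)$$

for both the CM and B modes. The preparation uses no measurement, reset, auxiliary mode or individual addressing.

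*Cascade of ordinary pulses:* If the number of pulses matters more than their duration, Eq. (4) can be replaced by one pulse $e^{-iHt_\pi}$. We then use $\rho_{-1}=\rho_0=1$ and

$$\rho_l=10^{-4}\,9^{\,l-L}M^{(1-3^{-l})/2},\qquad 1\le l\le L. \tag{6}$$

**Theorem 2.** *There are absolute constants $M_0,C$ such that, for $M\ge M_0$ and $1\le L\le\lceil\log_3\ln M\rceil$, this sequence gives*

$$(\Delta\theta)^2\le CM^{-2+3^{-L}}.$$

One pulse gives the squeezing exponent $2/3$, consistent with the CM fit of Ref. [2]. Two pulses give $8/9$ for both modes, which exceeds all four fitted values quoted above. Heisenberg scaling is reached at $L=\lceil\log_3\ln M\rceil$.

*Collective readout:* Measuring $Q$ for the B mode requires site-resolved detection. The readout idea of Ref. [2] avoids this. After the signal, reverse the cascade. Then apply a $t_\pi$ pulse on the B mode, swap it with the unoccupied CM mode, and apply a $t_\pi$ pulse on the CM mode. Section S3 shows that measuring one collective spin component again yields Eq. (5). Differential sensing thus reaches Heisenberg scaling with global control and global detection.

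*Optimality:* Consider any preparation from $\Omega$ by motional unitaries and red-sideband pulses of total duration $T$, with $\langle a^\dagger a\rangle\le n_{\max}$. Let $n_j=\sigma_j^+\sigma_j^-$ and $n_s=\sum_jn_j$. For a real vector $h$ of Euclidean norm $|h|$,

$$\Big\|\sum_jh_j\sigma_j^-\phi\Big\|\le|h|\,\|n_s^{1/2}\phi\|,\qquad \Big\|\sum_jh_j\sigma_j^+\phi\Big\|\le|h|\,\|(n_s+1)^{1/2}\phi\|. \tag{7}$$

The first bound is Cauchy–Schwarz. The second follows because the commutator of the two sums has norm at most $|h|^2$.

Integrating $\dot\sigma_j^-=ig_j\sigma_j^za$ gives $\langle n_s\rangle\le T^2n_{\max}$. By Eq. (7), the quantum Fisher information is at most $4\langle G^2\rangle\le N(1+2T\sqrt{n_{\max}})^2$. Every readout therefore obeys

$$N(\Delta\theta)^2\ge(1+2T\sqrt{n_{\max}})^{-2}.$$

When $M\propto N$ and $\rho$ is large, the sensitivity (5) thus requires $n_{\max}\gtrsim\rho^2/T^2$. Theorem 1 attains this up to a constant.

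*Noise and limitations:* Equation (5) for Ramsey readout also holds if the mode starts with a fixed thermal occupation $\bar n$ (Sec. S2). Then $\epsilon_*$ and the error constant depend on $\bar n$, but the leading term does not, because an even number of exchanges returns the thermal noise to the motion.

The time $T$ counts only sideband driving, as in Ref. [2]. At $T=t_\pi$, the squeezing parameters $|\ln s|$ sum to at most $2\ln\rho+O(L^2)$. At a fixed parametric drive strength, squeezing therefore adds a time $O(\ln N)$.

Our results are asymptotic and concern the ideal Hamiltonian (1). The constants in the proofs are very conservative and do not establish an advantage for tens of ions. We have not treated heating, phase noise, spectator modes or corrections to the Lamb–Dicke approximation.

*Summary and outlook:* The spin-motion entanglement that limits a single exchange can be avoided with the same operations and no extra sideband time. Numerical optimization of two- and three-round sequences, including decoherence, would show at what crystal size the gain becomes practical. Since the profile enters only through $M$ and $\Gamma$, the results also apply to extended modes of two- and three-dimensional crystals.

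# Supplemental Material

Write $n_a=a^\dagger a$, $\mathcal N=n_a+n_s$ and $B=\sum_jg_j\sigma_j^-$. The nonlinearity is carried by

$$d=2\sum_jg_j^2n_j=1-[B,B^\dagger],\qquad 0\le d\le2,\qquad d\le2\mathcal N/M.$$

The letter $C$ denotes absolute constants. Unbounded operators act on vectors with finite moments of $\mathcal N$ of every order, a domain preserved by all the pulses.

## S1. Equations of motion and the shortened exchange

The block $P_l(s)$ is generated by $S^\dagger HS=(XV/s-sYQ)/2$. Since $\tau_l\le\pi/6$, we have $\tau_l\le(\pi/3)\sin\tau_l\le\pi/(3\lambda_l)$. The total sideband time is therefore at most $\sum_l\pi/\lambda_l<T$.

Rescale time by $\lambda_l$ in round $l$. Each round then lasts at most $\pi$, and its Hamiltonian is $(\mu XV-\nu YQ)/2$ with piecewise constant $\mu,\nu\in(0,1]$. The exact Heisenberg equations are

$$\dot X=-\nu Q,\quad \dot Q=\mu(1-d)X,\qquad \dot Y=-\mu V,\quad \dot V=\nu(1-d)Y, \tag{S1}$$

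$$\dot\sigma_j^x=-\nu g_j\sigma_j^zY,\qquad \dot\sigma_j^y=-\mu g_j\sigma_j^zX,\qquad \dot d=\mu Q_3X+\nu V_3Y, \tag{S2}$$

where $Q_3=\sum_jg_j^3\sigma_j^y$ and $V_3=\sum_jg_j^3\sigma_j^x$. At the start of round $l$, $X\to X/s_l$ and $Y\to s_lY$, with $s_l=\rho_l/\rho_{l-2}\ge1$.

Let bars denote the solution of Eq. (S1) with $d$ set to zero and the same initial operators. On $(\bar X,\bar Q)$, a block $P_l(s)$ acts as

$$R_s=\begin{pmatrix}\cos\tau&-s\sin\tau\\ s^{-1}\sin\tau&\cos\tau\end{pmatrix}.$$

Using $(\lambda+\lambda^{-1})\sin\tau=1$, we find

$$R_{1/\lambda}R_\lambda=\begin{pmatrix}\lambda\sin\tau&-\cos\tau\\ \cos\tau&\lambda^{-1}\sin\tau\end{pmatrix},\qquad R_\lambda R_{1/\lambda}R_\lambda=J\equiv\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The same holds for $(\bar Y,\bar V)$, with $\lambda\to1/\lambda$.

During round $l$, the barred operators are therefore linear combinations of the initial ones. The coefficients are at most $C/\rho_{l-1}$ for $\bar X,\bar Q$, and at most $C\rho_l$ for $\bar Y,\bar V$. Since $L$ is even, at the end

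$$(\bar X,\bar Y,\bar Q,\bar V)=\pm\big(X(0)/\rho_{L-1},\ \rho_{L-1}Y(0),\ Q(0)/\rho,\ \rho V(0)\big). \tag{S3}$$

## S2. Finite size effects: proof of Theorem 1

The schedule (3) has $L=O(\ln\ln M)$. It obeys $\epsilon_l^{3/2}\le\epsilon_{l-1}\le\epsilon_l$, with equality on the left for $l\ge3$. If $e^\pi\epsilon_*^{0.15}\le1/2$, summing a geometric series gives

$$\sum_{m=1}^le^{\pi(l-m)}\epsilon_m^p\le C\epsilon_l^p\qquad(p\ge0.3). \tag{S4}$$

### A weighted norm

For a Heisenberg operator, define $\|O\|_*=\|Oe^{-\mathcal N(0)}\|$. Then $\|O\Omega\|\le\|O\|_*$ and $\|O'O\|_*\le\|O'\|\,\|O\|_*$.

**Lemma 1.** *Let $Z$ be $X(0)$, $Y(0)$, $Q(0)$ or $V(0)$. If $\|O\|\le2$ and $\|O\|_*\le\delta$, then $\|OZ\|_*\le C\delta^{0.95}$.*

*Proof.* Let $\Pi_n$ project on $\mathcal N\le n$, where $\mathcal N=\mathcal N(0)$. Split

$$OZe^{-\mathcal N}=(Oe^{-\mathcal N})(e^{\mathcal N}Ze^{-\mathcal N}\Pi_n)+OZe^{-\mathcal N}(1-\Pi_n).$$

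The operator $Z$ changes $\mathcal N$ by one. By Eq. (7) and the corresponding bosonic bounds, the norm is at most $C\sqrt{n+1}\,(\delta+e^{-n})$. For $\delta<1$, take $n=\lceil\ln(1/\delta)\rceil$. For $\delta\ge1$, use $\|OZ\|_*\le2\|Z\|_*\le C$. ∎

### Control of the nonlinearity

We claim that throughout each round $l$,

$$\|d\|_*\le\epsilon_l^{1.9}. \tag{S5}$$

Assume this holds up to some time in round $l$. We show that the bound at that time then improves by a factor of two.

Write $\delta X=X-\bar X$, and similarly for the other operators. These differences vanish initially. They obey Eq. (S1) with added sources $-\mu d\bar X$ for $\delta Q$ and $-\nu d\bar Y$ for $\delta V$. In round $m\le l$, Lemma 1 and $\epsilon_{m-1}\ge\epsilon_m^{3/2}$ give

$$\|d\bar X\|_*\le \frac{C\epsilon_m^{1.8}}{\rho_{m-1}}\le \frac{C\epsilon_m^{0.3}}{\sqrt M},\qquad \|d\bar Y\|_*\le C\rho_m\epsilon_m^{1.8}\le\rho_m\rho_{m-1}\frac{C\epsilon_m^{0.3}}{\sqrt M}.$$

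Since $\|1-d\|\le1$, the homogeneous evolution increases the norm of either pair by at most $e^\pi$ per round. The squeezing steps do not increase $(\delta X,\delta Q)$. They increase $(\delta Y,\delta V)$ by at most

$$\prod_{i=m+1}^ls_i=\frac{\rho_l\rho_{l-1}}{\rho_m\rho_{m-1}}.$$

Gronwall's inequality, Eq. (S4) and $M^{-1/2}=\epsilon_l/\rho_l$ now yield

$$\|\delta X\|_*+\|\delta Q\|_*\le C\epsilon_l/\rho_l,\qquad \|\delta Y\|_*+\|\delta V\|_*\le C\epsilon_l\rho_{l-1}. \tag{S6}$$

In particular $\|X\|_*,\|Y\|_*\le C\rho_l$, with corresponding bounds in the earlier rounds. Integrating Eq. (S2) and using Eq. (S4),

$$\|\sigma_j^{x,y}-\sigma_j^{x,y}(0)\|_*\le C|g_j|\rho_l\le C\epsilon_l. \tag{S7}$$

Equation (7) gives $\|Q_3(0)\|_*\le C/M$. Because $\sum_j|g_j|^3\le M^{-1/2}$, Eq. (S7) implies $\|\sqrt MQ_3\|_*\le C\epsilon_l$, while $\|\sqrt MQ_3\|\le1$. Lemma 1 then gives

$$\|Q_3X\|_*\le\|Q_3\bar X\|_*+M^{-1/2}\|\delta X\|_*\le CM^{-1/2}\rho_l(\epsilon_l^{0.95}+\epsilon_l)\le C\epsilon_l^{1.95}.$$

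The same estimate holds for $V_3Y$. Integrating the equation for $d$ from $\|d(0)\|_*\le2/M\le2\epsilon_1^2$, we obtain

$$\|d\|_*\le C\epsilon_l^{1.95}\le\tfrac12\epsilon_l^{1.9}$$

for a sufficiently small absolute $\epsilon_*$.

It remains to close the argument by continuity. Even without Eq. (S5), Gronwall's inequality bounds $\|X\|_*$ and $\|Y\|_*$ over the finite sequence. Equation (S2) therefore makes $\|d\|_*$ continuous in time. The bound (S5) is strict initially, and its right side never decreases. The improvement just proved rules out a first time of equality. Hence Eqs. (S5)–(S7) hold throughout.

### Sensitivity, entanglement and phonon number

Equations (S3) and (S6) give $\|Q\Omega\|=(1+O(\epsilon))/\rho$ at the end. Equation (S7) gives $\langle n_j\rangle=\|\sigma_j^-\Omega\|^2\le C\epsilon^2$. The denominator of Eq. (2) is thus $\Gamma^2(1+O(\epsilon^2))$, which proves Eq. (5).

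For the final motional state, define the annihilation operator $b=(\rho_{L-1}X+iY/\rho_{L-1})/2$. By Eqs. (S3) and (S6),

$$\langle b^\dagger b\rangle=\tfrac14\big(\rho_{L-1}^2\langle X^2\rangle+\rho_{L-1}^{-2}\langle Y^2\rangle-2\big)\le C\epsilon.$$

The motion has probability at least $1-C\epsilon$ of being in the vacuum of $b$, so its purity is at least $(1-C\epsilon)^2$. The joint state is pure, so the spins have the same purity.

During a sideband pulse, the physical state differs from the one described by Eq. (S1) by $S(\lambda_l^{\pm1})$. Its occupation is at most $C\lambda_l^2\rho_l^2$, which is at most $C\rho^2/T^2$ by Eq. (S4). During a squeezing pulse the occupation is convex in $\ln s$, and so is bounded by its endpoint values. This proves Theorem 1. ∎

### Thermal noise

For a thermal mode, replace $e^{-\mathcal N}$ by $e^{-\beta\mathcal N}$, choosing $\beta>0$ with $e^{2\beta}\bar n/(\bar n+1)<1$. Equations (S5)–(S7) follow as before, with constants depending on $\beta$. Expectations are controlled by

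$$\langle O^\dagger O\rangle\le\|O\|_*^2\,\langle e^{2\beta\mathcal N(0)}\rangle,$$

where the last factor is finite. We still have $\langle Q(0)^2\rangle=1$ and $\langle n_j(0)\rangle=0$, so Eq. (5) follows.

## S3. Time-reversed readout

After the cascade is reversed, the state is $\Omega-i\theta G_f\Omega+O(\theta^2)$. The subscript $f$ denotes a Heisenberg operator at the end of the preparation.

The three readout pulses fix $\Omega$. They map $V(0)\Omega=B^\dagger\Omega$ exactly to the symmetric one-excitation spin state, up to a known phase. Measure $N^{-1/2}\sum_j\sigma_j^\perp$ along the corresponding transverse axis. At $\theta=0$ its variance is one, and its slope has magnitude $2|\mathrm{Re}\langle V(0)\Omega|G_f\Omega\rangle|$.

Put $D_j=\sigma_j^x-g_jV$. Then

$$\langle V(0)\Omega|D_j(0)\Omega\rangle=0,\qquad \dot D_j=\nu g_j(d-2n_j)Y.$$

For $Z=Y(0)$ or $V(0)$, Eq. (S7) gives $\|n_jZ\Omega\|=\|\sigma_j^-Z\Omega\|\le|g_j|+C\epsilon_l\le C\epsilon_l$. Together with Eqs. (S5) and (S6), this implies $\|(d-2n_j)Y\Omega\|\le C\epsilon_l\rho_l$. Integrating, and using Eqs. (S3) and (S6) for $V_f$, we obtain

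$$\langle V(0)\Omega|\sigma^x_{j,f}\Omega\rangle=\pm g_j\rho\,(1+O(\epsilon)),$$

with a sign independent of $j$. The slope is $\rho\Gamma(1+O(\epsilon))$, which gives Eq. (5).

## S4. Ordinary pulses: proof of Theorem 2

To follow the repeated suppression of earlier errors, we track moments in the Schrödinger picture. Let $\gamma=1/M$. During a pulse, the pair of vectors $(X\psi,Q\psi)$ evolves with the propagator $\mathcal U$ defined by

$$\dot{\mathcal U}=(-iH+J-d\Lambda)\,\mathcal U,\qquad \mathcal U(0)=1,\qquad \Lambda=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

Write $\mathcal U=\mathcal U_0+\mathcal E$, with $\mathcal U_0=e^{-iHt}e^{Jt}$. All three operators commute with $\mathcal N$.

### Moment bounds

Say that a vector, or a pair of vectors, $z$ has *type* $(A,x,y,K)$ if

$$\|n_a^{k/2}z\|\le A\,k!\,x^k,\qquad \|n_s^{k/2}z\|\le A\,k!\,y^k\qquad(k=0,\dots,K).$$

We need three elementary facts.

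**(a)** The Minkowski and Hölder inequalities give $\|n_s^{i/2}\mathcal N^{j/2}z\|\le A(i+j)!\,y^i(x+y)^j$ for $i+j\le K$.

**(b)** If $\|a^kz\|\le Ak!x^k$ for $0\le k\le K$, then $\|n_a^{k/2}z\|\le Ak!(x+1)^k$. This follows from $a^{\dagger k}a^k\ge(n_a-k)_+^k$, Minkowski's inequality and $k^{k/2}\le k!$.

**(c)** For $s\ge1$, $S(s)$ maps type $(A,x,y,K)$ to type $(A,s(x+2),y,K)$. Indeed, the absolute coefficients of $a$ and $a^\dagger$ in $S^\dagger aS$ sum to $s$. Hence $\|a^kSz\|\le s^k\|(n_a+k)^{k/2}z\|\le Ak![s(x+1)]^k$, and (b) applies.

**Lemma 2.** *Let $z$ have type $(A,x,y,K)$ with $K=3K'+2$. Put $w=x+y$ and $x'=y+3+8K^3\gamma w^3$. At $t=\pi/2$, $\mathcal U_0z$ has type $(A,x',w,K')$, and $\mathcal Ez$ has type $(16K^2\gamma w^2A,x',w,K')$.*

*Proof.* First take $z$ in the sector $\mathcal N=n\ge1$, the case $n=0$ being trivial. Define $c(t)=a\sin t-iB\cos t$, so that $c(0)=-iB$ and $c(\pi/2)=a$. Then

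$$v\equiv\partial_tc+i[H,c]=d\,a\cos t,\qquad [c,d]=-2i\cos t\sum_jg_j^3\sigma_j^-.$$

Both $[c,d]$ and $[c,v]$ commute with $c$. Hence

$$\partial_tc^k+i[H,c^k]=kvc^{k-1}+\binom k2[c,v]c^{k-2},\qquad c^kd=dc^k+k[c,d]c^{k-1}.$$

On sectors with $\mathcal N\le n$, Eq. (7) gives $\|v\|\le2\gamma n^{3/2}$, $\|[c,d]\|\le2\gamma\sqrt n$ and $\|[c,v]\|\le2\gamma n$.

Set $p_k=\|c^k\mathcal U_0z\|$ and $q_k=e^{-t}\|c^k\mathcal Ez\|$. The operator $-iH+J$ is anti-Hermitian, and the Hermitian part of $d\Lambda$ has norm at most one. Using $\dot{\mathcal E}=(-iH+J-d\Lambda)\mathcal E-d\Lambda\mathcal U_0$, we obtain

$$\dot p_k\le4\gamma n^{3/2}kp_{k-1}+\gamma nk(k-1)p_{k-2},$$

$$\dot q_k\le4\gamma n^{3/2}kq_{k-1}+\gamma nk(k-1)q_{k-2}+2\gamma n(p_k+kp_{k-1}),$$

with $q_k(0)=0$ and $p_k(0)\le\|n_s^{k/2}z\|$.

This system is triangular with nonnegative coefficients. Form the series $p=\sum_kp_ku^k/k!$, define $q$ likewise, and let $f=4\gamma n^{3/2}u+\gamma nu^2$. Coefficient by coefficient,

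$$p(t)\le e^{tf}p(0),\qquad q(t)\le2\gamma nt(1+u)e^{tf}p(0).$$

Up to degree $K$, the coefficients of $e^{\alpha u^2}$ are bounded by those of $e^{\sqrt{K\alpha}\,u}$, because $(2j)!/j!\le K^j$ for $2j\le K$. Moreover,

$$1+2\pi\gamma n^{3/2}+\sqrt{\pi K\gamma n/2}\le r(n)\equiv2+8K\gamma n^{3/2}.$$

So the coefficients of $(1+u)e^{\pi f/2}$ are bounded by those of $e^{r(n)u}$ up to degree $K$. Summing over the orthogonal sectors with the triangle inequality gives, for general $z$,

$$\|a^k\mathcal U_0z\|\le\sum_{j=0}^k\binom kj\big\|r(\mathcal N)^{k-j}n_s^{j/2}z\big\|.$$

The same bound holds for $\mathcal E$ with an extra factor $16\gamma\mathcal N$ inside each norm, since $\pi e^{\pi/2}<16$.

For $k\le K'$, expand the powers of $r$ and apply (a). A term containing $\mathcal N^{3m/2}$ carries a factorial at most $(k+2m)!\le k!K^{2m}$. The extra $\mathcal N$ costs a further factor $K^2w^2$. Therefore

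$$\|a^k\mathcal U_0z\|\le Ak!(x'-1)^k,\qquad \|a^k\mathcal Ez\|\le16K^2\gamma w^2Ak!(x'-1)^k.$$

Fact (b) gives the phonon moments. The spin moments follow from $n_s\le\mathcal N$, fact (a), and the $k=0$ bound $\|\mathcal Ez\|\le16\gamma\|\mathcal Nz\|$ applied to $\mathcal N^{k/2}z$. ∎

### Iteration

Let $\psi_l$ be the state after round $l$, and put $z_l=(\rho_{l-1}X\psi_l,\ \rho_lQ\psi_l)$. Since $e^{J\pi/2}=J$,

$$z_l=\Big[\mathcal U_0+\mathrm{diag}(\rho_{l-1},\rho_l)\,\mathcal E\,\mathrm{diag}(\rho_l^{-1},\rho_{l-1}^{-1})\Big]S(s_l)z_{l-1}.$$

Set $K_l=2\cdot3^{L-l}-1$ and $\kappa_l=\gamma\rho_l^3/\rho_{l-1}$. Because $3^{L-1}<\ln M$, Eq. (6) gives $\rho_1\ge10^{-4}M^{1/3}/\ln^2M\ge1$ for $M\ge M_0$. It also gives $\kappa_l\le9\cdot10^{-8}\,81^{l-L}$ for $l\ge1$, and $\rho_{l-1}/\rho_l\le\frac19\exp(-3^{L-l-1})$ for $l\ge2$. Consequently

$$\sum_{l=1}^L\frac5{\rho_{l-1}}\le11,\qquad \sum_{l=2}^L\frac{\rho_{l-1}}{\rho_l}\le\frac17,\qquad \sum_{l=1}^LK_{l-1}^3\kappa_l\le3\cdot10^{-5}. \tag{S8}$$

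The pair $z_0$ has type $(\sqrt2,1,1,K_0)$. By (c) and Lemma 2, $z_l$ has type $(A_l,x_l,y_l,K_l)$, where

$$y_l=y_{l-1}+s_l(x_{l-1}+2),\qquad x_l=y_{l-1}+3+8K_{l-1}^3\gamma y_l^3,$$

$$A_l=A_{l-1}\big(1+16K_{l-1}^2\gamma y_l^2\rho_l/\rho_{l-1}\big).$$

Using only $\mathcal U_0$ shows that $\psi_l$ has type $(1,x_l,y_l,K_l)$.

Put $b_l=y_l/\rho_l$. Then $b_0=1$, $b_1\le4$ and

$$b_{l+1}=b_{l-1}+\frac5{\rho_{l-1}}+b_l\frac{\rho_l}{\rho_{l+1}}+8K_{l-1}^3\kappa_lb_l^3.$$

If all earlier values are at most 20, Eq. (S8) gives $b_{l+1}\le4+11+20/7+1.92<20$. Hence $b_l\le20$ for all $l$, and $A_L\le\sqrt2\,e^{0.192}<2$.

It follows that $\langle Q^2\rangle\le4/\rho_L^2$ and $\langle n_s\rangle\le400\rho_L^2\le4\cdot10^{-6}M$. The slope in Eq. (2) is at least $\Gamma-2\langle n_s\rangle/\sqrt M\ge(1-10^{-5})\Gamma$. Therefore

$$(\Delta\theta)^2\le\frac5{\rho_L^2\Gamma^2}\le5\cdot10^8\,M^{-2+3^{-L}}.\qquad∎$$

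## S5. Coupling to the B mode

The B mode has $g_j\propto u_j$ [2], where the dimensionless equilibrium positions $u_1<\dots<u_N$ satisfy

$$u_j=F_j(u)\equiv\sum_{i\ne j}\frac{\mathrm{sgn}(j-i)}{(u_j-u_i)^2}.$$

Thus $M=\sum_ju_j^2/u_{\max}^2$, with $u_{\max}=\max_j|u_j|$. Let $h_N=\sum_{k=1}^N1/k$.

To bound $u_{\max}$, compare with the trial positions $v_j=-\ell\sqrt m$, where $m=N+1-j$ and $\ell>0$. For these,

$$\ell^2F_j(v)=\sum_{k=1}^{N-m}\frac{(\sqrt{m+k}+\sqrt m)^2}{k^2}-\sum_{k=1}^{m-1}\frac{(\sqrt{m-k}+\sqrt m)^2}{k^2}.$$

Extend the first sum to $k=N$. For $k<m$, the two numerators differ by at most $6k$. For $k\ge m$, the first numerator is at most $6k$. Hence $F_j(v)\le6h_N/\ell^2$.

Choose $j$ maximizing $u_j-v_j$. Compared with the trial positions, ions to its left are no closer and ions to its right are no farther. So $u_j=F_j(u)\le F_j(v)$, and

$$u_N\le v_N-v_j+u_j\le\ell\sqrt N+6h_N/\ell^2.$$

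Take $\ell^3=12h_N/\sqrt N$ and apply the same argument to the reflected chain. This gives $u_{\max}^3\le\frac{81}2Nh_N$.

Multiplying the equilibrium equations by $u_j$ and summing gives $\sum_ju_j^2=\sum_{i<j}(u_j-u_i)^{-1}$. Also $\sum_i(u_{i+k}-u_i)\le2ku_{\max}$. By Cauchy–Schwarz,

$$\sum_ju_j^2\ge\sum_{k=1}^N\frac{(N-k)^2}{2ku_{\max}}\ge\frac{N^2(h_N-3/2)}{2u_{\max}}.$$

For $N\ge4$, we conclude that

$$M\ge\frac N{81}\Big(1-\frac3{2h_N}\Big)\ge\frac N{300}.$$

For smaller $N$, the bound follows from $M\ge1$. ∎
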